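# Limitations of Non-Local Quantum Algorithms on Random Max-$k$-XOR and Other CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou, Love, Sandhu and Shi showed that local quantum algorithms, such as the QAOA at small logarithmic depth, do not find near-optimal assignments of random Max-$k$-XOR when $k\ge4$ is even. We remove the locality assumption. On a random signed constraint satisfaction problem (CSP) with any Boolean predicate and large constant density, a quantum algorithm making at most $c\log n$ queries to the objective function cannot exceed the spin-glass threshold $\mathsf{ALG}$, whatever it computes between queries. For Max-$k$-XOR with any $k\ge3$, we show that near-optimization has quantum query complexity $\Theta(\log n)$.

The proof has two parts. A de Finetti reduction compares arbitrary query algorithms with local ones. A stability theorem shows that any algorithm exceeding $\mathsf{ALG}$ must change its output macroscopically when a large constant number of clauses is resampled. Earlier obstructions at $\mathsf{ALG}$ for these problems required an even predicate and concentration of overlaps. The stability theorem needs neither, and it also applies to polynomials of degree $o(n)$.

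## 1 Introduction

Near-term quantum devices run shallow circuits, and the Quantum Approximate Optimization Algorithm (QAOA) [FGG14] is the most studied way of using such circuits for optimization. Its known limitations on sparse random problems rest on locality: at small depth, each output bit sees only a small part of the instance.

A single global gate destroys this property. One may therefore hope to gain by using all-to-all mixers, amplitude amplification, or measurements followed by global feedback. We show that at small logarithmic depth none of these takes an algorithm past the threshold of classical message passing. It suffices to count how often the algorithm consults the objective function.

Sections 2 and 3 introduce the model, the overlap-gap property we use, and the classes of algorithms. Section 4 states the main theorems. Section 5 develops the stability analysis, and Section 6 proves the main theorems from it. Sections 7 and 8 prove the de Finetti reduction and the overlap-gap property. Section 9 lists open problems.

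### 1.1 Random CSPs and the algorithmic threshold

Consider $\alpha n$ random clauses on $n$ variables, each applying a predicate $f$ to $k$ random literals. Write the fraction of clauses satisfied by an assignment as $\mathbb E f+H/\sqrt\alpha$. For large $\alpha$, the maximum of $H$ approaches the ground state energy $\mathsf{OPT}$ of a mean-field spin glass [DMS17, JMSS23]. The Parisi formula expresses $\mathsf{OPT}$ as an infimum over monotone functions [AC17]. Dropping monotonicity gives the *algorithmic threshold* $\mathsf{ALG}\le\mathsf{OPT}$ of El Alaoui, Montanari and Sellke [AMS21].

Throughout, $\lambda=\alpha k(k-1)$ denotes the branching rate of the constraint hypergraph.

### 1.2 Related work

**Results about the QAOA.** Farhi, Gamarnik and Gutmann [FGG20] used an overlap-gap property (OGP) to limit the QAOA on independent sets. Building on [CGPR19], Chou et al. [CLSS22] showed that *generic local algorithms* stay a constant factor below the optimum of Max-$k$-XOR for even $k\geq4$. For dense models, limitations are known at constant depth [BGMZ22] and at depth $o(\log\log n)$ [AM23]. Wasserstein stability of quantum algorithms is used in [AGL25]. Algorithms that do linear algebra on the clause list need not be stable [ZSSJ26].

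**Obstructions at $\mathsf{ALG}$.** Huang and Sellke [HS22] introduced the branching OGP and showed that *overlap-concentrated* algorithms cannot exceed $\mathsf{ALG}$ in even spin glasses. Jones et al. [JMSS23] transferred this to CSPs with even predicates. Theirs is the closest earlier result. Chen, Huang and Marwaha [CHM23] gave a classical algorithm reaching $\mathsf{ALG}$ for predicates without linear terms, assuming that the infimum defining $\mathsf{ALG}$ is attained. They left the obstruction for other predicates open.

For quantum algorithms, these works rely on the coupling of [CLSS22]. It conditions two runs to agree on a random set of variables and then treats distant outputs as independent. Conditioning can create long-range correlations, and we were unable to verify that step. Nothing below uses it.

**Stable algorithms.** Huang and Sellke [HS25] proved hardness for polynomials of degree $o(n)$ at thresholds given by simpler OGPs. They asked whether the same could be done with the branching OGP. Sellke [Sel25] reached the sharp threshold for pure spherical models by a different method.

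### 1.3 Our results

**Theorem 1.1 (Obstruction to query algorithms, informal).** *For every predicate and all large $\alpha$, a quantum algorithm making at most $0.99\log n/\log(4\lambda)$ queries to the objective function reaches $\mathsf{ALG}+\epsilon$ with probability at most $\exp(-n^{\Omega(1)})$.*

This covers the QAOA with arbitrary instance-independent mixers and initial states. The number of queries is optimal up to a constant factor.

**Theorem 1.2 (Query complexity of Max-$k$-XOR, informal).** *For every $k\ge3$ and all large $\alpha$, finding a near-optimal assignment of random Max-$k$-XOR takes $\Theta(\log n)$ quantum queries.*

The lower bounds come from a statement about all algorithms.

**Theorem 1.3 (Instability above $\mathsf{ALG}$, informal).** *Resample a $\delta$ fraction of the clauses, and couple the two runs of an algorithm in any way. The probability that the first output reaches $\mathsf{ALG}+\epsilon$ and the second is close to it is $O(e^{-c\delta n})$.*

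The table compares the results. Depths are given up to a factor arbitrarily close to $1$.

| | Algorithms | Depth or degree | Predicates | Value excluded |
|---|---|---|---|---|
| [CLSS22] | generic local | $\frac{\log n}{2\log(\lambda/\ln2)}$ | $k$-XOR, even $k\ge4$ | $(1-\epsilon_0)\mathsf{OPT}$ |
| [JMSS23] | overlap-concentrated | as in [CLSS22] | even | $\mathsf{ALG}+\epsilon$ |
| Theorem 4.2 | non-signalling | $\frac{\log n}{\log\lambda}$ | all | $\mathsf{ALG}+\epsilon$ |
| Theorem 4.3 | quantum query | $\frac{\log n}{\log(4\lambda)}$ | all | $\mathsf{ALG}+\epsilon$ |
| Corollary 4.6 | polynomials | $o(n)$ | all | $\mathsf{ALG}+\epsilon$ |

### 1.4 Technical overview

**Earlier analysis.** The branching OGP runs an algorithm on a tree of correlated instances. Overlap concentration forces the outputs to form a tree with small orthogonal increments, and no such tree exists above $\mathsf{ALG}$. A merely stable algorithm gives a continuous path of outputs, with no evident control over their overlaps.

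**Our analysis.** We create the orthogonality by conditioning. View one output of a coupled pair as a center and the other as a leaf. If moving the center brings it closer to the leaf on an event of constant probability, condition on that event and move it. When no such move remains, independent leaves are nearly orthogonal around their center. We call this configuration a *star*.

An inequality for stars shows that the center is nearly as good as its leaves, as measured by a potential built from the Parisi formula. We then exchange the roles of center and leaf and repeat. This ends at a point whose potential cannot exceed $\mathsf{ALG}+\epsilon/2$ by more than a small error.

For query algorithms, we symmetrize over permutations of the variables. Each global operation then becomes a linear combination of product unitaries. The total weight of this combination is too small to offset the tiny success probability of local algorithms.

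**Borrowed ideas.** The star inequality uses Subag's uniform concentration [Sub24], which was applied to the branching OGP in [HS23, HSS26]. Our potential is a version of the generalized TAP correction [CPS23] and of the value function in [AMS21]. Treating success and stability as one event for a reversible chain comes from [HS25]. Our reduction is modeled on the post-selection technique [CKR09] and uses the Gram-matrix view of query algorithms [BSS03].

## 2 Preliminaries

For $v,w\in\mathbb R^n$ we write $\langle v,w\rangle=v\cdot w/n$ and $\|v\|^2=\langle v,v\rangle$. The letter $g$ denotes a standard Gaussian, and logarithms are natural.

### 2.1 Random CSPs

Fix $k\ge2$ and a non-constant $f:\{\pm1\}^k\to\{0,1\}$. A *clause* is a tuple $e=(i_1,\dots,i_k;s_1,\dots,s_k)\in[n]^k\times\{\pm1\}^k$. It is satisfied by $x\in\{\pm1\}^n$ if $f(s_1x_{i_1},\dots,s_kx_{i_k})=1$.

An *instance* $I$ is a list of $M=\alpha n$ clauses, and $\mathsf{val}_I(x)$ is the number satisfied by $x$. Let $\nu$ be the uniform law on instances. (The signed model of [CLSS22] has a Poisson number of clauses and $d=k\alpha$. Our obstructions pass to it by conditioning on $M$.)

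For $v\in[-1,1]^n$ put
$$f_e(v)=\sum_{\emptyset\ne S\subseteq[k]}\hat f(S)\prod_{j\in S}s_jv_{i_j},\qquad H_I(v)=\frac1{\sqrt{Mn}}\sum_{e\in I}f_e(v),\qquad \xi(t)=\sum_{S\ne\emptyset}\hat f(S)^2t^{|S|}.$$
Then $|f_e|\le1$ and $\mathsf{val}_I(x)/M=\mathbb Ef+H_I(x)/\sqrt\alpha$. A uniform clause satisfies
$$\mathbb Ef_e(v)=0,\qquad \mathbb Ef_e(v)f_e(w)=\xi(\langle v,w\rangle).\tag{1}$$
For Max-$k$-XOR, $\xi(t)=t^k/4$.

The *resampling kernel* $R_\tau$ keeps each clause independently with probability $e^{-\tau}$ and otherwise replaces it by a uniform clause. It is reversible for $\nu$, and $R_\tau R_\tau=R_{2\tau}$.

### 2.2 The Parisi functional

Let $A=\xi'(1)$, and for $a\in[0,A]$ let $Q(a)=\min\{q\in[0,1]:\xi'(q)\ge a\}$. Take a step function $\mu:[0,A)\to[0,\infty)$ and $\kappa\in[0,1]$. Set $\Phi(A,x)=(1+\kappa)|x|$. When $\mu$ equals $\mu_0$ on $[a,a')$, set
$$\Phi(a,x)=\mu_0^{-1}\log\mathbb E\exp\big(\mu_0\Phi(a',x+\sqrt{a'-a}\,g)\big),$$
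read as a plain expectation if $\mu_0=0$. Define
$$\mathsf P_\kappa(\mu)=\Phi(0,0)-\frac12\int_0^A\mu Q,\qquad \mathsf{ALG}=\inf_\mu\mathsf P_0(\mu),\qquad\mathsf{OPT}=\inf_{\mu\text{ nondecreasing}}\mathsf P_0(\mu).$$
These are the constants of [AMS21, AC17], written in the time variable $a=\xi'(t)$. Step functions suffice because the functional is continuous in $L^1$. The interval $[0,\xi'(0)]$ accounts for linear terms of $f$.

**Lemma 2.1.** *Each $\Phi(a,\cdot)$ is even, convex and $(1+\kappa)$-Lipschitz. Let $a\le a'$, $s=\sqrt{a'-a}$ and $c=\int_a^{a'}\mu$. For all real $x,y$:*

1. $\Phi(a,x)\ge\mathbb E\Phi(a',x+cy+sg)-cy^2/2$;
2. $\Phi(a',x)\le\Phi(a,x)\le\Phi(a',x)+O_{\mu,A}(s)$.

*Proof.* The recursion preserves the first three properties. Suppose $\mu=\mu_0$ on $[a,a')$. Shifting $g$ by $\mu_0sy$ and applying Jensen's inequality gives (1). Taking $y=0$ and using convexity gives the first bound in (2). The second follows from $\Phi(a',x+sg)\le\Phi(a',x)+2s|g|$. In general, compose these bounds over the finitely many steps of $\mu$. ∎

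**Theorem 2.2 ([JMSS23, Corollary 1.2]).** *Suppose $\xi'(0)=0$. For every $\epsilon>0$ and every sufficiently large fixed $\alpha$, we have $|\max_{x\in\{\pm1\}^n}H_I(x)-\mathsf{OPT}|\le\epsilon$ with probability $1-o(1)$.*

By McDiarmid's inequality, the error probability may be taken to be $e^{-\Omega(n)}$. The next fact is proved in Appendix B.

**Proposition 2.3.** *If $\xi'(0)=\xi''(0)=0$, then $0\le\mathsf{ALG}<\mathsf{OPT}$.*

### 2.3 An overlap-gap property for stars

Fix $\epsilon>0$. Since $\mathsf P_\kappa(\mu)$ is continuous in $\kappa$, we can fix $\mu$ and $\kappa,\eta\in(0,1)$ with
$$\mathsf P_\kappa(\mu)+\frac\eta2\int_0^A\mu\le\mathsf{ALG}+\frac\epsilon2 .$$
Here and in Sections 5, 6.1 and 8, implied constants depend only on $f$ and these choices.

For $p\in[0,1]$ and $v\in[-1,1]^n$, let $a=p\,\xi'(\|v\|^2)$ and define
$$V_p(v)=\frac1n\sum_{i=1}^n\min_{x\in\mathbb R}\big[\Phi(a,x)-xv_i\big]-\frac12\int_a^A\mu\,(Q-\eta),\qquad U_p(I,v)=\sqrt p\,H_I(v)+V_p(v).$$
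By Lemma 2.1(2), $\Phi(a,x)-xv_i\ge\kappa|x|$ and $\Phi(a,0)\le\Phi(0,0)$. So each minimum is attained at some $|x|\le\Phi(0,0)/\kappa$. The same bounds give
$$U_1(I,x)=H_I(x)\ \text{ for }x\in\{\pm1\}^n,\qquad V_p(v)\le\mathsf{ALG}+\epsilon/2+O(p).\tag{2}$$

For an integer $m\ge4$, let $\mathcal G=(m^{-2}\mathbb Z\cap[-1,1])^n$. Then $\log|\mathcal G|=O(n\log m)$.

**Definition 2.4 (Star).** A tuple $(u;v^1,\dots,v^m)$ of points of $\mathcal G$ is an *$r$-star* if the increments $\Delta^l=v^l-u$ satisfy, for all $l\ne l'$,
$$\big|\|\Delta^l\|^2-r\big|\le\tfrac2m,\qquad|\langle u,\Delta^l\rangle|\le\tfrac2m,\qquad|\langle\Delta^l,\Delta^{l'}\rangle|\le\tfrac2m .$$

**Theorem 2.5 (Star inequality).** *There are $\beta_m=O(\sqrt{\log m/m})$ and $\alpha_0(m)$ such that the following holds for all $n$, all $\alpha\ge\alpha_0(m)$, $p\in[0,1]$, $\tau>0$ and $r\in[0,\eta]$. Draw $I\sim\nu$, and then draw $I_1,\dots,I_m$ independently from $R_\tau(I,\cdot)$. With probability at least $1-e^{-n/(8m)}$, every $r$-star satisfies*
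$$\frac1m\sum_{l=1}^mU_p(I_l,v^l)\le U_{pe^{-2\tau}}(I,u)+\beta_m .$$

The proof is in Section 8.

### 2.4 Neighborhoods of resampled clauses

Two variables are adjacent if they share a clause. Let $\partial(I,I')$ be the set of variables that occur, in either instance, at a position where the lists $I$ and $I'$ differ. Distances from this set are the same in $I$ and $I'$. The following is proved in Appendix A.

**Lemma 2.6.** *Fix $\alpha\ge2$ and $b\in(0,1)$. Suppose $\lambda^\ell\le n^{1-b}$, and let $\delta=1/(\lambda^\ell\log^3n)$. Draw $I\sim\nu$ and $I'\sim R_\delta(I,\cdot)$. With probability $1-e^{-\Omega(\delta n)}$, at most $n/\log n$ variables lie within distance $\ell$ of $\partial(I,I')$.*

## 3 Locality and Queries

An *algorithm* $\mathcal A$ assigns to each instance a distribution $\mathcal A(I)$ on $\{\pm1\}^n$.

### 3.1 Non-signalling algorithms

**Definition 3.1.** An algorithm is *$\ell$-non-signalling* if, for all $I$ and $I'$, the laws $\mathcal A(I)$ and $\mathcal A(I')$ have the same joint marginal on the variables at distance greater than $\ell$ from $\partial(I,I')$.

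This notion comes from distributed computing [GKM09]. Generic $\ell$-local algorithms satisfy it by the first of their two axioms [CLSS22]. We do not need their second axiom, the independence of distant outputs.

### 3.2 Query algorithms

**Definition 3.2.** A *$T$-query algorithm* has an assignment register, an angle register indexed by a set $\Gamma\subset\mathbb R$ with $|\Gamma|\le n^2$, and an arbitrary workspace. Its oracle is
$$O_I|x,\gamma\rangle=e^{\mathrm i\gamma\,\mathsf{val}_I(x)}|x,\gamma\rangle .$$
It prepares $W_{T+1}O_IW_T\cdots O_IW_1|0\rangle$ and measures the assignment register. The $W_t$ are arbitrary unitaries that do not depend on $I$.

When $\Gamma$ consists of the multiples of $2\pi/(M+1)$ in $[0,2\pi)$, a Fourier transform turns $O_I$ into the usual oracle for evaluating $\mathsf{val}_I$. Randomness and intermediate measurements are included by purification.

A *product algorithm* gives each variable a register of $T+1$ qubits in a fixed basis state. In round $t\le T$ it applies one unitary $h_t$ to every register, and then applies $e^{\mathrm i\gamma_t\mathsf{val}_I}$ to the $t$-th qubits, for a fixed angle $\gamma_t$. Finally it applies $h_{T+1}$ to every register and measures the last qubits.

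**Proposition 3.3.** *Every product algorithm is $T$-non-signalling.*

*Proof.* Evolve backwards an observable supported at distance greater than $T$ from $\partial(I,I')$. The $h_t$ do not enlarge its support. Each phase operator is a product of commuting clause gates. Gates that miss the support cancel, and the others enlarge it by distance at most one. So no clause on which $I$ and $I'$ differ is ever used. ∎

**Theorem 3.4 (De Finetti reduction).** *Fix $E\in\mathbb R$, and let $\mathrm{succ}(\mathcal A)$ be the probability that $H_I(x)\ge E$ when $I\sim\nu$ and $x\sim\mathcal A(I)$. Every $T$-query algorithm satisfies*
$$\mathrm{succ}(\mathcal A)\le n^{4T}(n+1)^{(T+1)4^{T+1}}\sup_{\mathcal B\text{ product}}\mathrm{succ}(\mathcal B).$$

The proof is in Section 7.

## 4 Main Theorems

### 4.1 Instability above the threshold

**Theorem 4.1.** *For every $f$ and $\epsilon>0$ there are $\eta,c,C>0$ and $\alpha_0\ge2$ such that the following holds for all $n$, all $\alpha\ge\alpha_0$, all $\delta\in(0,1]$ and every algorithm $\mathcal A$. Draw $I\sim\nu$ and $I'\sim R_\delta(I,\cdot)$. Given $(I,I')$, draw $(x,x')$ from any coupling of $\mathcal A(I)$ and $\mathcal A(I')$. Then*
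$$\Pr\big[H_I(x)\ge\mathsf{ALG}+\epsilon\ \text{ and }\ \|x-x'\|^2\le\eta\big]\le Ce^{-c\delta n}.$$

In the remaining statements, $\alpha\ge\alpha_0$ and $b\in(0,1)$ are fixed and $n$ is sufficiently large.

### 4.2 Obstructions for local and query algorithms

**Theorem 4.2.** *If $\ell\le(1-b)\log n/\log\lambda$, then the output of any $\ell$-non-signalling algorithm satisfies*
$$\Pr[H_I(x)\ge\mathsf{ALG}+\epsilon]\le\exp\Big(-\frac{c'n}{\lambda^\ell\log^3n}\Big),$$
*where $c'>0$ depends only on $f,\epsilon,\alpha$ and $b$.*

**Theorem 4.3.** *If $T\le(1-b)\log n/\log(4\lambda)$, then the output of any $T$-query algorithm satisfies*
$$\Pr[H_I(x)\ge\mathsf{ALG}+\epsilon]\le\exp(-n^{b/2}).$$

By a union bound, the success probability remains $o(1)$ if the algorithm is chosen, after seeing $I$, from a fixed list of $\exp(n^{b/3})$ candidates. This covers the standard QAOA with angles optimized for each instance. Indeed, rounding its angles to multiples of $n^{-3}$ changes the state by $o(1)$ and leaves $n^{O(T)}$ candidates.

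### 4.3 The query complexity of Max-$k$-XOR

The matching upper bound is proved in Appendix C. It places no limit on running time.

**Proposition 4.4.** *For every $\epsilon'>0$, there is an $O(\log n)$-query algorithm whose output satisfies $H_I(x)\ge\max_yH_I(y)-\epsilon'$ with probability $1-o(1)$.*

**Corollary 4.5.** *For every $k\ge3$ there is $\epsilon_0>0$ such that the following holds for random Max-$k$-XOR at every sufficiently large fixed density. The algorithms of Theorems 4.2 and 4.3 achieve $H_I(x)\ge(1-\epsilon_0)\max_yH_I(y)$ with probability at most $2\exp(-n^{b/2})$. The number of quantum queries needed to achieve this with probability $2/3$ is $\Theta(\log n)$.*

### 4.4 Obstruction for low-degree polynomials

A map $P$ from instances to $\mathbb R^n$ has *degree $D$* if it is a sum of maps that each depend on at most $D$ positions of the clause list.

**Corollary 4.6.** *Let $P$ have degree $1\le D=o(n)$, with $\mathbb E\|P(I)\|^2=O(1)$. Let $x_i=\operatorname{sign}(P_i(I)-\omega_i)$, where the $\omega_i$ are independent and uniform on $[-1,1]$. Then $\Pr[H_I(x)\ge\mathsf{ALG}+\epsilon]=o(1)$.*

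## 5 Stability Analysis

We need a class of coupled pairs that is closed under conditioning. In the next definition, $X$ is the center, $Y$ is the leaf, and $L$ records the cost of the conditioning done so far.

**Definition 5.1 (Link).** Let $X$ and $Y$ be random variables with finite ranges. Suppose $X$ determines an instance $I_X$ and a point $v_X\in\mathcal G$, and likewise for $Y$. The pair is a *$(\tau,L,r)$-link* if:

- $\mathrm{Law}(I_Y)\le e^L\nu$ and $\mathrm{Law}(I_Y\mid X)\le e^LR_\tau(I_X,\cdot)$ as measures;
- the same two bounds hold with $X$ and $Y$ exchanged;
- $\|v_X-v_Y\|^2\le r$ almost surely.

The link is *$(p,E,q)$-good* if $U_p(I_Y,v_Y)\ge E$ and $\|v_Y\|^2\le q$ almost surely.

Goodness is an almost sure property of $Y$ alone. The operations in the next three lemmas therefore preserve it.

### 5.1 Restricting, doubling and tightening

**Lemma 5.2 (Restriction).** *Let $\mathcal E$ be an event of probability at least $\zeta$ for a $(\tau,L,r)$-link. Conditioning on a suitable $\mathcal E'\subseteq\mathcal E$ gives a $(\tau,L+\log(3/\zeta),r)$-link.*

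*Proof.* Start with $\mathcal E'=\mathcal E$. While some value $x$ has $0<\Pr[\mathcal E'\mid X=x]<\zeta/3$, delete from $\mathcal E'$ all pairs with $X=x$. Do the same for values of $Y$, until neither rule applies.

Each value is deleted at most once, so at most $2\zeta/3$ of the mass is lost. Hence $\Pr[\mathcal E']\ge\zeta/3$. The same lower bound holds conditionally on any surviving value of $X$ or $Y$. Each of the four laws in Definition 5.1 thus grows by a factor of at most $3/\zeta$. ∎

**Lemma 5.3 (Doubling).** *Let $(X,Y)$ be a $(\tau,L,r)$-link, and let $Y'$ be a conditionally independent copy of $Y$ given $X$. Then $(Y',Y)$ is a $(2\tau,2L,4r)$-link.*

*Proof.* We have
$$\mathrm{Law}(I_Y\mid Y')\le e^L\,\mathbb E[R_\tau(I_X,\cdot)\mid Y']\le e^{2L}R_{2\tau}(I_{Y'},\cdot).$$
The pair is symmetric and the law of $Y$ is unchanged. The distance bound is the triangle inequality through $v_X$. ∎

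Call a $(\tau,L,r)$-link *tight* if every function $w$ of $X$ with values in $\mathcal G$ satisfies
$$\Pr\big[\|w(X)-v_Y\|^2\le r-m^{-2}\big]<\frac1{4m^2}.\tag{3}$$

**Lemma 5.4 (Tightening).** *A $(\tau,L,r)$-link with $r\le1$ can be turned into a tight $(\tau,L+m^2\log(12m^2),r')$-link with $0\le r'\le r$, by conditioning and by changing $v_X$.*

*Proof.* If $w$ violates (3), apply Lemma 5.2 to the event in (3). Then replace $v_X$ by $w(X)$ and $r$ by $r-m^{-2}$. Since $r$ stays nonnegative, this happens at most $m^2$ times. ∎

### 5.2 Tight links contain stars

**Lemma 5.5.** *Take a tight $(\tau,L,r)$-link with $r\le1$. Let $Y_1,\dots,Y_m$ be conditionally independent copies of $Y$ given $X$. Then $(v_X;v_{Y_1},\dots,v_{Y_m})$ is an $r$-star with probability at least $1/2$.*

*Proof.* Write $\Delta=v_Y-v_X$ and $\zeta=1/(4m^2)$. Let $z$ be any function of $X$ with $\|z\|\le1$. Obtain $w(X)$ by clipping $v_X+z/m$ to $[-1,1]^n$ and rounding to $\mathcal G$.

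Clipping does not increase the distance to $v_Y$, and rounding adds at most $2m^{-2}$ to its square. So
$$\|w(X)-v_Y\|^2\le r-\tfrac2m\langle z,\Delta\rangle+3m^{-2}.$$
By (3), $\Pr[\langle z,\Delta\rangle\ge2/m]<\zeta$.

Taking $z=\pm v_X$ gives $|\langle v_X,\Delta^l\rangle|\le2/m$ except with probability $2\zeta$. The bound on $\langle z,\Delta\rangle$ also holds if we choose, for each value of $X$, the $z$ that maximizes the conditional probability. Since $\Delta^{l'}$ and $\Delta^l$ are independent given $X$, it follows that $|\langle\Delta^{l'},\Delta^l\rangle|\le2/m$ except with probability $2\zeta$.

Finally, (3) with $w=v_X$ gives $r-m^{-2}<\|\Delta^l\|^2\le r$ except with probability $\zeta$. The total failure probability is at most $(3m+m(m-1))\zeta\le1/2$. ∎

**Lemma 5.6 (Climbing).** *Let $\alpha\ge\alpha_0(m)$, $r\le\eta$ and $e^{(m+1)L-n/(8m)}\le1/4$. If there is a tight $(p,E,q)$-good $(\tau,L,r)$-link, then there is a $(\tau,L+\log12,r)$-link that is*
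$$(pe^{-2\tau},\ E-\beta_m,\ q-r+6/m)\text{-good}.$$

*Proof.* Sample $X,Y_1,\dots,Y_m$ as in Lemma 5.5. The law of $(I_X,I_{Y_1},\dots,I_{Y_m})$ is at most $e^{(m+1)L}$ times the law in Theorem 2.5. So the star inequality fails with probability at most $1/4$.

With probability at least $1/4$, then, the inequality holds and the sampled points form a star. In that case
$$U_{pe^{-2\tau}}(I_X,v_X)\ge E-\beta_m,\qquad\|v_X\|^2\le q-r+6/m.$$
These two inequalities involve only $X$. Apply Lemma 5.2 to the event that they hold, and exchange $X$ and $Y$. ∎

## 6 Proofs of the Main Theorems

### 6.1 Proof of Theorem 4.1

Take $\eta$ from Section 2.3 and let $J=8/\eta+1$. Let $m\ge48/\eta$ be a large constant, to be fixed below, and put $\alpha_0=\max(2,\alpha_0(m))$. Let $\pi>0$ be the probability to be bounded.

**The initial link.** Put $X=(I',x')$ and $Y=(I,x)$. Given $(I,I')$, the law of $x'$ depends only on $I'$. By reversibility, $\mathrm{Law}(I\mid X)=R_\delta(I',\cdot)$. Likewise $\mathrm{Law}(I'\mid Y)=R_\delta(I,\cdot)$. So $(X,Y)$ is a $(\delta,0,4)$-link. Restricting it to the event in the theorem gives a $(\delta,\log(3/\pi),\eta)$-link. By (2), this link is $(1,\mathsf{ALG}+\epsilon,1)$-good.

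**The iteration.** In each round, tighten the link and then apply the first rule that fits:

1. If $\tau\ge2\log m$, climb and stop.
2. If $r>\eta/4$, climb.
3. Otherwise, double.

We always have $r\le\eta$ and $\tau\le4\log m$. Rule 2 lowers $q$ by at least $\eta/4-6/m\ge\eta/8$, so there are at most $J$ climbs in all. There are finitely many doublings, so the process stops.

**The cost.** Doubling leaves $L/\tau$ unchanged. The other operations in a round add at most $C_m=m^2\log(12m^2)+\log12$ to $L$. The doubling rounds have $\tau=\delta,2\delta,4\delta,\dots$, and the at most $J$ other rounds have $\tau\ge\delta$. Hence, throughout,
$$L\le L_*:=\frac{4\log m}{\delta}\big(\log(3/\pi)+(J+2)C_m\big).$$
Suppose that $L_*\le n/(16m(m+1))$. Since $L_*\ge1$, this gives $e^{(m+1)L-n/(8m)}\le e^{-n/(16m)}\le1/4$. So Lemma 5.6 applies at every climb.

**The contradiction.** The final link has $p\le m^{-4}$, and almost surely
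$$U_p(I_Y,v_Y)\ge\mathsf{ALG}+\epsilon-J\beta_m.$$
By Hoeffding's inequality, $\nu(\max_{\mathcal G}H_I>m)\le|\mathcal G|e^{-m^2n/2}\le e^{-n}$. Since $L<n$, we have $H_{I_Y}(v_Y)\le m$ with positive probability. In that case (2) gives
$$U_p(I_Y,v_Y)\le\mathsf{ALG}+\epsilon/2+O(1/m).$$
Fix $m$ so large that $J\beta_m+O(1/m)<\epsilon/2$. The last two displays then contradict each other.

Therefore $L_*>n/(16m(m+1))$, which rearranges to $\pi\le Ce^{-c\delta n}$. ∎

**Remark.** The theorem also holds for the Gaussian spin glass on $\{\pm1\}^n$ with covariance $\xi(\langle v,w\rangle)/n$, where $R_\tau$ is the Ornstein–Uhlenbeck kernel. Two changes are needed. Gaussian concentration replaces Hoeffding's inequality above and replaces Section 8.3. Links take values in standard Borel spaces, and in Lemma 5.2 one deletes in countably many sweeps, alternating between $X$ and $Y$, and takes the intersection.

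### 6.2 Proofs of Theorems 4.2 and 4.3

Take $\delta$ as in Lemma 2.6. By Definition 3.1, the two outputs can be coupled to agree at distance greater than $\ell$ from $\partial(I,I')$, as in [FGG20]. By Lemma 2.6, $\|x-x'\|^2\le4/\log n\le\eta$ except with probability $e^{-\Omega(\delta n)}$. Adding the bound of Theorem 4.1 proves Theorem 4.2.

For Theorem 4.3, the hypothesis gives $n/\lambda^T\ge4^Tn^b$. By Theorem 3.4, Proposition 3.3 and Theorem 4.2, the logarithm of the success probability is at most
$$4^T\big(O(\log^2n)-c'n^b/\log^3n\big)\le-n^{b/2}.\qquad∎$$

### 6.3 Proofs of the corollaries

For Corollary 4.5, let $\epsilon=(\mathsf{OPT}-\mathsf{ALG})/4$, which is positive by Proposition 2.3. Choose $\epsilon_0>0$ with $(1-\epsilon_0)(\mathsf{OPT}-\epsilon)\ge\mathsf{ALG}+\epsilon$. The obstructions follow from Theorems 2.2, 4.2 and 4.3. The upper bound is Proposition 4.4 with $\epsilon'=\epsilon_0(\mathsf{OPT}-\epsilon)$. ∎

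For Corollary 4.6, $R_\delta$ multiplies the degree-$j$ Efron–Stein component of $P$ by $e^{-\delta j}$. Hence $\mathbb E\|P(I)-P(I')\|^2=O(\delta D)$. Using the same $\omega$ in both runs gives $\mathbb E\|x-x'\|^2=O(\sqrt{\delta D})$. By Markov's inequality and Theorem 4.1, the success probability is $O(\sqrt{\delta D}+e^{-c\delta n})$. Take $\delta=(nD)^{-1/2}$. ∎

## 7 A de Finetti Reduction for Query Algorithms

### 7.1 Symmetric operators

**Lemma 7.1.** *Let $B$ be a contraction on $(\mathbb C^N)^{\otimes n}$ that commutes with permutations of the factors. Then $B=\int c(h)\,h^{\otimes n}\,dh$, where $dh$ is the Haar probability measure on $\mathrm U(N)$ and $\int|c|\le(n+1)^{N^2/2}$.*

*Proof.* By Schur–Weyl duality, $h^{\otimes n}=\bigoplus_j\varrho_j(h)\otimes\mathrm{Id}$ and $B=\bigoplus_jB_j\otimes\mathrm{Id}$. Here the $\varrho_j$ are inequivalent irreducible representations, of dimensions $d_j$.

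Put $c(h)=\sum_jd_j\operatorname{tr}(B_j\varrho_j(h)^\dagger)$. Schur orthogonality gives the integral formula and
$$\int|c|^2=\sum_jd_j\operatorname{tr}(B_j^\dagger B_j)\le\sum_jd_j^2.$$
The last sum is the dimension of the space of permutation-invariant operators, which is $\binom{n+N^2-1}{n}\le(n+1)^{N^2}$. Cauchy–Schwarz finishes the proof. ∎

### 7.2 Proof of Theorem 3.4

Norms and inner products in this subsection are those of the quantum state space. For a family of vectors $\Psi(I)$, let
$$\mathcal N(\Psi)=\big(\mathbb E_I\|\Pi^I\Psi(I)\|^2\big)^{1/2},$$
where $\Pi^I$ projects onto outputs $x$ with $H_I(x)\ge E$. This is a seminorm, and its square on the final state is the success probability.

**Fixing the angles.** Let $\Pi_x$ and $\Pi_\gamma$ project onto basis states of the assignment and angle registers. The final state is a sum of at most $n^{2T}$ branches, one for each sequence $(\gamma_1,\dots,\gamma_T)$. Fix one branch $\Psi$. Define the contractions $C_t=\Pi_{\gamma_t}W_t$ for $t\le T$ and $C_{T+1}=W_{T+1}$.

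For a history $\mathbf x=(x^1,\dots,x^t)$, put
$$w(\mathbf x)=\Pi_{x^t}C_t\cdots\Pi_{x^1}C_1|0\rangle,\qquad G_t(\mathbf x,\mathbf y)=\langle w(\mathbf x)|w(\mathbf y)\rangle.$$
Summing over histories of length $T+1$, we have $\Psi(I)=\sum_{\mathbf x}\theta_I(\mathbf x)w(\mathbf x)$, where $\theta_I(\mathbf x)=\prod_{t\le T}e^{\mathrm i\gamma_t\mathsf{val}_I(x^t)}$. Thus
$$\mathcal N(\Psi)^2=\sum_{\mathbf x,\mathbf y}G_{T+1}(\mathbf x,\mathbf y)\ \mathbb E_I\Big[\overline{\theta_I(\mathbf x)}\,\theta_I(\mathbf y)\,\mathbf 1\{H_I(x^{T+1})\ge E\}\Big].\tag{4}$$

**Symmetrizing.** The expectation in (4) is unchanged when the same permutation $\sigma$ of the variables is applied to $\mathbf x$ and $\mathbf y$. So (4) still holds with $G_{T+1}$ replaced by $\bar G_{T+1}$, where $\bar G_t(\mathbf x,\mathbf y)=\mathbb E_\sigma G_t(\sigma\mathbf x,\sigma\mathbf y)$.

Take $n$ registers of $T+1$ qubits, and let $N=2^{T+1}$. Identify a history of length $t$ with the basis state whose $j$-th qubits hold $x^j$ for $j\le t$, and whose other qubits are in their initial state. Put $\bar w(\mathbf x)=\bar G_t^{1/2}|\mathbf x\rangle$. These vectors have Gram matrix $\bar G_t$, and permuting the registers by $\sigma$ sends $\bar w(\mathbf x)$ to $\bar w(\sigma\mathbf x)$.

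The entry $\bar G_t(\mathbf x,\mathbf y)$ vanishes unless $x^t=y^t$, and the same holds for the square root. So the $t$-th qubits of $\bar w(\mathbf x)$ hold $x^t$.

Define $B_{t+1}\bar w(\mathbf x)=\sum_y\bar w(\mathbf x,y)$ for histories of length $t$, and let $B_{t+1}$ vanish on the orthogonal complement of these vectors. For any coefficients $a_{\mathbf x}$,
$$\Big\|\sum_{\mathbf x,y}a_{\mathbf x}\bar w(\mathbf x,y)\Big\|^2=\mathbb E_\sigma\Big\|C_{t+1}\sum_{\mathbf x}a_{\mathbf x}w(\sigma\mathbf x)\Big\|^2\le\Big\|\sum_{\mathbf x}a_{\mathbf x}\bar w(\mathbf x)\Big\|^2 .$$
So $B_{t+1}$ is a well-defined contraction. It commutes with permutations of the registers.

**Expanding.** Run a product algorithm with $B_t$ in place of $h_t^{\otimes n}$. Its final vector is $\sum_{\mathbf x}\theta_I(\mathbf x)\bar w(\mathbf x)$, whose seminorm equals $\mathcal N(\Psi)$ by (4). Expanding each $B_t$ by Lemma 7.1 and using the triangle inequality gives
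$$\mathcal N(\Psi)\le(n+1)^{(T+1)N^2/2}\sup_{\mathcal B}\mathrm{succ}(\mathcal B)^{1/2}.$$
Sum over the branches and square. ∎

## 8 The Star Inequality for General Predicates

We now prove Theorem 2.5. Write $\rho=e^{-\tau}$ and $\varepsilon_m=\sqrt{\log m/m}$. We use two standard facts about finite Gaussian families [AT07, BLM13].

- *Sudakov–Fernique.* If $\mathbb EX_i=\mathbb EY_i$ and $\mathbb E(X_i-X_j)^2\le\mathbb E(Y_i-Y_j)^2$ for all $i,j$, then $\mathbb E\max X_i\le\mathbb E\max Y_i$.
- *Gaussian concentration.* If every $X_i$ has variance at most $\sigma^2$, then $Z=\max X_i$ satisfies $\mathbb Ee^{t(Z-\mathbb EZ)}\le e^{t^2\sigma^2/2}$ for all $t$.

Let $H^0,\tilde H^1,\dots,\tilde H^m$ be independent centered Gaussian polynomials with covariance $\xi(\langle v,w\rangle)/n$. Put $H^l=\rho H^0+\sqrt{1-\rho^2}\,\tilde H^l$. By (1), the family $(H^0,\dots,H^m)$ has the same covariance as $(H_I,H_{I_1},\dots,H_{I_m})$.

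For each $u$ that is the center of an $r$-star, let $Z_u$ be the maximum over such stars of
$$\sqrt p\Big(\frac1m\sum_lH^l(v^l)-\rho H^0(u)\Big)+\frac1m\sum_lV_p(v^l)-V_{p\rho^2}(u).\tag{5}$$

### 8.1 A fixed center

We show that $\mathbb EZ_u\le O(\varepsilon_m)$. Set
$$q=\|u\|^2,\qquad q'=\min(1,q+r+6/m),\qquad a=p\rho^2\xi'(q),\qquad a'=p\,\xi'(q').$$
Let $s=\sqrt{a'-a}$ and $c=\int_a^{a'}\mu$. Let $S$ be the set of leaves of $r$-stars centered at $u$. Each $v\in S$ has $q'-12/m\le\|v\|^2\le q'$ and $\langle u,v\rangle=q+O(1/m)$.

Put $\psi(y)=\min_x[\Phi(a',x)-xy]$. By Lemma 2.1(2), every $v\in S$ satisfies
$$V_p(v)\le\frac1n\sum_i\psi(v_i)-\frac12\int_{a'}^A\mu(Q-\eta)+O(m^{-1/2}).\tag{6}$$
Let $x_i$ minimize $\Phi(a,x)-xu_i$, and put $z_i=x_i+cu_i$. These numbers are $O(1)$ by Section 2.3. Define
$$F^l(v)=\sqrt p\,\big(H^l(v)-\rho H^0(u)-\rho\nabla H^0(u)\cdot(v-u)\big),$$
$$K^l=\max_{v\in S}\Big[F^l(v)+\langle z,v-u\rangle+\frac1n\sum_i\psi(v_i)\Big].$$

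The two linear terms just introduced nearly cancel over a star. Indeed, the average increment $\bar\Delta=\frac1m\sum_l\Delta^l$ has $\|\bar\Delta\|^2=O(1/m)$, and $\mathbb E\sum_i(\partial_iH^0(u))^2=O(1/n)$. So (6) and Cauchy–Schwarz give
$$\mathbb EZ_u\le\mathbb EK^1-\frac12\int_{a'}^A\mu(Q-\eta)-V_{p\rho^2}(u)+O(m^{-1/2}).\tag{7}$$

**Comparison with a linear process.** Let $v,w\in S$ and $d=v-w$. Differentiating the covariance gives
$$n\operatorname{Cov}\big(H^0(v),\nabla H^0(u)\cdot d\big)=\xi'(\langle u,v\rangle)\langle v,d\rangle,$$
$$n\operatorname{Var}\big(\nabla H^0(u)\cdot d\big)=\xi'(q)\|d\|^2+\xi''(q)\langle u,d\rangle^2.$$
Therefore
$$n\,\mathbb E(F^1(v)-F^1(w))^2=p\Big[\xi(\|v\|^2)+\xi(\|w\|^2)-2\xi(\langle v,w\rangle)-\rho^2\xi'(q)\|d\|^2\Big]+O(1/m).$$
The coefficients of $\xi$ are nonnegative, so $|\xi'|\le\xi'(q')$ on $[-q',q']$. This holds whether or not $\xi$ is even. Hence the first three terms in the bracket sum to at most
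$$2\xi'(q')\big(q'-\langle v,w\rangle\big)=\xi'(q')\|d\|^2+O(1/m).$$
We conclude that $n\,\mathbb E(F^1(v)-F^1(w))^2\le s^2\|d\|^2+O(1/m)$.

By Sudakov–Fernique, we may bound $\mathbb EK^1$ by replacing $F^1(v)$ with $s\langle\mathbf g,v-u\rangle+C(mn)^{-1/2}g_v$. Here $\mathbf g\in\mathbb R^n$ and the $g_v$ are independent standard Gaussians, and $C=O(1)$. The terms $g_v$ contribute $O(\varepsilon_m)$, because $\log|S|=O(n\log m)$.

Now maximize each coordinate separately, using $\psi(y)+ty\le\Phi(a',t)$. Lemma 2.1(1) with $y=u_i$ then gives
$$\begin{aligned}\mathbb EK^1&\le\frac1n\sum_i\big[\mathbb E\Phi(a',z_i+sg)-z_iu_i\big]+O(\varepsilon_m)\\&\le\frac1n\sum_i\big[\Phi(a,x_i)-x_iu_i\big]-\frac{cq}2+O(\varepsilon_m).\end{aligned}$$
Substituting this and the definition of $V_{p\rho^2}(u)$ into (7) yields
$$\mathbb EZ_u\le\frac12\int_a^{a'}\mu\,(Q-\eta-q)+O(\varepsilon_m).$$
On $[a,a']$ we have $Q\le q'\le q+\eta+6/m$. So $\mathbb EZ_u\le O(\varepsilon_m)$.

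### 8.2 All centers at once

In a star, both $\langle u,v^l\rangle$ and $\langle v^l,v^{l'}\rangle$ for $l\ne l'$ equal $q+O(1/m)$. So the variance of (5) is
$$\frac pn\Big(\rho^2\xi(q)-2\rho^2\xi(q)+\rho^2\xi(q)+O(1/m)\Big)=O\Big(\frac1{mn}\Big).$$
By Gaussian concentration,
$$\mathbb E\max_uZ_u\le\max_u\mathbb EZ_u+O\Big(\sqrt{\log|\mathcal G|/(mn)}\Big)\le O(\varepsilon_m).\tag{8}$$

### 8.3 From the Gaussian model to the CSP

This step is a Lindeberg comparison, in the spirit of [Sen18]. Let $Z$ be the maximum of (5) over all $r$-stars, with $H_I,H_{I_l}$ in place of $H^0,H^l$.

As a vector indexed by stars, the random part of (5) is now $(Mn)^{-1/2}\sum_{j\le M}\chi_j$. There is one summand for each position in the clause list. The $\chi_j$ are independent, identically distributed and centered, with entries bounded by $2$.

Replace the maximum by the function $\theta^{-1}\log\sum\exp(\theta\,\cdot)$, where $\theta=n\alpha^{1/6}$. This changes it by $O(m\log m\cdot\alpha^{-1/6})$. The third derivative of this function in a direction $w$ is $\theta^2$ times a third central moment of the entries of $w$. So it is at most $8\theta^2\max_i|w_i|^3$ in absolute value.

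Suppose there are $M'$ summands. Replace them one at a time, exchanging $(M'n)^{-1/2}\chi$ for $(2M'n)^{-1/2}(\chi'+\chi'')$ with independent copies $\chi',\chi''$. Means and covariances agree. By Taylor's theorem, the expectation changes in total by $O(M'\theta^2(M'n)^{-3/2})$.

Summing over $M'=M,2M,4M,\dots$ gives $O(\alpha^{-1/6})$. For fixed $n$, the sums converge to the Gaussian model by the central limit theorem. The expectations also converge, because the variances stay bounded. With (8), we get
$$\mathbb EZ\le O(\varepsilon_m)+O(m\log m\cdot\alpha^{-1/6}),$$
which is $O(\varepsilon_m)$ once $\alpha\ge\alpha_0(m)$.

Changing one $\chi_j$ changes $Z$ by at most $4/\sqrt{Mn}$. McDiarmid's inequality gives $\Pr[Z>\mathbb EZ+m^{-1/2}]\le e^{-n/(8m)}$. This proves Theorem 2.5. ∎

## 9 Discussion

Our results concern signed CSPs at large density. We do not treat the unsigned diluted model of [CLSS22], and we do not show that a few queries suffice to reach $\mathsf{ALG}$.

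### 9.1 What happens to the QAOA at larger depth?

Chou et al. asked whether the QAOA is still obstructed at polylogarithmic depth. This remains open. Proposition 4.4 shows that counting queries cannot settle it, so a proof must use some further restriction on the circuit.

### 9.2 How does the query complexity depend on the density?

Our lower bound, of order $\log n/\log\alpha$, weakens as $\alpha$ grows, although denser instances should be harder to learn.

**Problem 9.1.** Are $n^{\Omega(1)}$ quantum queries needed to exceed $\mathsf{ALG}$ in the dense $k$-spin model?

## A Proof of Lemma 2.6

Except with probability $e^{-\delta M/3}$, at most $2\delta M$ positions are resampled. Reveal these positions and their old and new clauses. Their variables form a set of size $N_0\le4k\delta M$ that contains $\partial(I,I')$.

Explore outwards from this set through the other clauses, and let $N_j$ be the size of layer $j$. Put $\theta=1/\log n$. Once more than $\theta n$ variables have been found, stop and set all later $N_j$ to $0$.

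When layer $j$ is processed, the undiscovered clauses are independent and uniform among clauses that avoid the earlier layers. Each meets layer $j$ with probability at most $kN_j/((1-\theta)n)$, and then adds at most $k-1$ variables. So for $0\le t\le\theta/k$,
$$\mathbb E\big[e^{tN_{j+1}}\mid\text{past}\big]\le e^{\Lambda tN_j},\qquad\Lambda=\lambda\,\frac{1+\theta}{1-\theta}.$$
Iterating this and applying Markov's inequality gives
$$\Pr[N_j>y]\le\exp\Big(-\frac\theta k\big(y\Lambda^{-j}-N_0\big)\Big).$$

Take $y=\theta n/(\ell+1)$. Since $\ell\le\log n$, we have $\Lambda^\ell=O(\lambda^\ell)$. So for $j\le\ell$ we have $y\Lambda^{-j}=\Omega(\delta n\log n)$, while $N_0=O(\delta n)$. Each probability is therefore $e^{-\Omega(\delta n)}$. A union bound over $j\le\ell$ finishes the proof. ∎

## B Proof of Proposition 2.3

Take $\kappa=0$. Lemma 2.1(1) on $[0,A]$, with $x=0$ and $y=1$, gives $\Phi(0,0)\ge\frac12\int\mu$. Hence $\mathsf P_0(\mu)\ge\frac12\int\mu(1-Q)\ge0$.

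Let $\mu$ be nondecreasing with $\mathsf P_0(\mu)\le\mathsf{OPT}+1$. Since $Q<1$ on $[0,A)$, the last bound shows that $\mu\le K$ on $[0,A/2]$, for a constant $K=K(\xi)$. Implied constants below depend only on $\xi$.

Let $\mathcal H_sF(x)=\mathbb EF(x+\sqrt s\,g)$. On each step of $\mu$, the function $\Phi$ solves $\partial_a\Phi+\frac12\partial_x^2\Phi+\frac\mu2(\partial_x\Phi)^2=0$. For $a\le A/4$, Duhamel's formula gives
$$\Phi(a,\cdot)=\mathcal H_{A/2-a}\Phi(A/2,\cdot)+\frac12\int_a^{A/2}\mu(t)\,\mathcal H_{t-a}\big[(\partial_x\Phi(t,\cdot))^2\big]\,dt.$$
The first term is even and $1$-Lipschitz, with second derivative $O(1)$. For even $F$ with values in $[0,1]$, we have
$$|\mathcal H_sF(x)-\mathcal H_sF(0)|\le\min(1,x^2/s)\le(x^2/s)^{7/8}.$$
It follows that $0\le\Phi(a,x)-\Phi(a,0)\le\min\big(|x|,O(|x|^{7/4})\big)$.

Let $\tilde\mu$ equal $K+1$ on $[0,a)$ and $\mu$ elsewhere, with associated function $\tilde\Phi$. Put $Z=\Phi(a,\sqrt a\,g)-\Phi(a,0)$. Using $e^y\le1+y+y^2e^y$ for $y\ge0$, and then Lemma 2.1(1) with $y=0$,
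$$\begin{aligned}\tilde\Phi(0,0)&=\Phi(a,0)+\frac{\log\mathbb Ee^{(K+1)Z}}{K+1}\\&\le\mathbb E\Phi(a,\sqrt a\,g)+O(a^{7/4})\le\Phi(0,0)+O(a^{7/4}).\end{aligned}$$
By hypothesis $\xi'(q)\le Aq^2$, so $Q(t)\ge\sqrt{t/A}$. Since $\tilde\mu\ge\mu+1$ on $[0,a)$,
$$\mathsf{ALG}\le\mathsf P_0(\tilde\mu)\le\mathsf P_0(\mu)+O(a^{7/4})-\frac{a^{3/2}}{3\sqrt A}.$$
Fix $a$ small enough that the last two terms have a negative sum, and take the infimum over $\mu$. ∎

## C Proof of Proposition 4.4

Fix a large integer $B$, and call a variable *light* if it lies in at most $B$ clauses. Let $x^{(i)}$ be $x$ with bit $i$ flipped, and let $D_i(x)=\mathsf{val}_I(x^{(i)})-\mathsf{val}_I(x)$. If $i$ is light, then $D_i$ is one of $n^{O(1)}$ *candidates*, namely the functions arising in this way from at most $B$ clauses containing $i$.

One query prepares $|\phi\rangle=2^{-n/2}\sum_xe^{\mathrm i\,\mathsf{val}_I(x)/B}|x\rangle$. For a candidate $D$, the map $|x\rangle\mapsto e^{\mathrm iD(x)/B}|x^{(i)}\rangle$ is a Hermitian unitary on at most $kB$ qubits. Its expectation in $|\phi\rangle$ is
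$$\mathbb E_x\cos\big((D(x)-D_i(x))/B\big).$$
This equals $1$ if $D=D_i$. If $i$ is light and $D\ne D_i$, then $D-D_i$ is a nonzero integer-valued function of at most $2kB$ bits, bounded by $2B$. The expectation is then at most $1-4^{-kB}(1-\cos(1/B))$.

Measure $O(\log n)$ copies of $|\phi\rangle$ in independent random single-qubit Pauli bases, as in [HKP20]. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ this estimates all Pauli expectations of weight at most $kB$ to any fixed accuracy. For each $i$, choose the candidate $\tilde D_i$ with the largest estimated expectation. Then $\tilde D_i=D_i$ for every light $i$.

The function $-D_i/2$ is the sum of the Fourier terms of $\mathsf{val}_I$ that contain $i$. Form $\tilde F$ by taking, for each $i$, the terms of $-\tilde D_i/2$ whose least variable is $i$. One clause has Fourier $\ell_1$-norm at most $2^k$. So, up to an additive constant, $\tilde F$ differs from $\mathsf{val}_I$ everywhere by at most
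$$2^{k+1}\sum_{i\text{ not light}}\deg(i).$$

The empirical degree distribution converges in probability to $\mathrm{Poisson}(k\alpha)$, and the degrees sum to at most $k\alpha n$. For large $B$, this error is therefore below $\epsilon'\sqrt{Mn}/2$ with probability $1-o(1)$. Output a maximizer of $\tilde F$. ∎
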